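\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
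\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Minimal subobjects and preservation of stability]
{Minimal subobjects and preservation of stability
under Fourier--Mukai transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{K3 surfaces, Gieseker stability, Fourier--Mukai transforms}
\subjclass[2010]{Primary 14D20}

\begin{abstract}
Yoshioka gave a bound on the degree of a K3 surface of Picard number one
which ensures that the dual Fourier--Mukai transform of a general semistable
sheaf is semistable. We give a short proof that uses neither Bridgeland
stability conditions nor the classification of walls.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex K3 surface with $\Pic(X)=\ZZ H$, where $H$ is ample and
$(H^2)=2n$. Fix integers $p>0$ and $q$, put $\beta=\frac qpH$, and choose
$r_0>0$ so that $r_0e^{-\beta}$ is a primitive Mukai vector. Suppose that the
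moduli space $X'=M_H(r_0e^{-\beta})$ carries a universal sheaf $\cE$. Then $X'$
is a K3 surface whose Picard group has an ample generator $H'$, and
\[
\Phi=\Phi^{\cE}_{X\to X'}\colon \mathbf D(X)\to\mathbf D(X'),\qquad
M\mapsto \mathbf Rp_{X'*}(p_X^*M\otimes^{\mathbf L}\cE)
\]
is an equivalence. Such transforms can destroy Gieseker stability, although
they preserve it for sheaves of sufficiently large degree \cite{Y1}. For a
general sheaf, Coskun, Nuer and Yoshioka \cite{CNY} obtained effective
conditions when $r_0=1$. Yoshioka recently proved the following theorem for
arbitrary $r_0$. The aim of this note is to prove it more simply.

\begin{thm}[{Yoshioka \cite[Thm.~1.1]{Y2}}]\label{thm:main}
Suppose that the Mukai vector $v=(r,dH,a)$ satisfies
\begin{equation}\label{eq:hyp}
r\ge0,\quad pd-rq>0,\quad -\langle e^\beta,v\rangle\ge0,\quad
\langle v^2\rangle\ge-2,\quad n\ge(2r+p)p,
\end{equation}
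and put $v'=\Phi(v)^\vee$. There is a nowhere dense closed substack
$Z\subset\cM_H(v)$ such that $\Phi(E)^\vee\in\cM_{H'}(v')$ for every
$E\in\cM_H(v)\setminus Z$. If $r>0$, then $\dim Z\le\dim\cM_H(v)-2$.
\end{thm}

\begin{rem}
The vector $v$ need not be primitive, and $\cE$ need not be locally free. The
statement in \cite{Y2} has $v'=\Phi(v)$; the dual is intended, as the proof
there shows.
\end{rem}

The proof in \cite{Y2}, like that in \cite{CNY}, takes place in Bridgeland's
space of stability conditions \cite{Br2}. It needs a description of the
geometric stability conditions near $\beta$ and of the action of $\Phi$ on
them, the identification of $\cM_H(v)$ and $\cM_{H'}(v')$ with the moduli
stacks of two chambers \cite{Br2,MYY}, and Bayer and Macr\`i's classification
of totally semistable and divisorial walls \cite[Thm.~5.7]{BM}.

We use none of these results. We work in one abelian category $\cA$, the tilt
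of $\Coh(X)$ at $\beta$. If $E$ is stable and $\Phi(E)^\vee$ is not, then some
subobject $A\subset E$ in $\cA$ violates a linear inequality. The main point
(Lemma \ref{lem:key}) is that \emph{for a minimal such $A$, both $A$ and $E/A$
have only scalar endomorphisms}. This has two consequences. First, the Mukai
vectors $v_1,v_2$ of $A$ and $E/A$ have square at least $-2$, and then
\eqref{eq:hyp} forces $\langle v_1,v_2\rangle\ge3$ (or $\ge2$ if $r=0$).
Second, by Serre duality, such sheaves $E$ occur only in codimension at least
$\langle v_1,v_2\rangle-1$.

\begin{rem}
Several steps adapt earlier arguments, and we prove each in the form needed.
Lemma \ref{lem:kernel} is the known description of the fibres of $\cE$; see
\cite{Mu2} and \cite[Lem.~2.1]{Y1}. Lemma \ref{lem:tilt} and Proposition
\ref{prop:criterion} are modelled on \cite[\S10]{Br2}, \cite{H} and \cite{MYY}.
Lemma \ref{lem:num} rearranges the computations of \cite[\S3]{Y2}; in
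particular, the inequality in its first case is Yoshioka's. The number
$\langle v_1,v_2\rangle-1$ is the familiar codimension of a locus of extensions
of two stable objects (cf.\ \cite{BM}). Splitting an object by a non-scalar
endomorphism, and combining generic smoothness with Serre duality, are
classical techniques (cf.\ \cite{L,Mu2}). What this note adds is the minimal
choice of Lemma \ref{lem:key} and its use, with Lemma \ref{lem:codim}, in place
of wall-crossing.
\end{rem}

Section \ref{sect:tilt} lists the standard facts that we quote and describes
$\Phi(\cA)$. Section \ref{sect:proof} proves the theorem. Section
\ref{sect:ex} shows that the bounds on the codimension of $Z$ are attained.

\medskip
\noindent{\it Notation.}
\begin{enumerate}
\item For $M\in\mathbf D(X)$, we write $v(M)$ for the Mukai vector, $M^\vee$
for the derived dual and $\cH^i(M)$ for the cohomology sheaves. We call $M$
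\emph{simple} if $\Hom(M,M)=\CC$. The dimensions of $\Hom$ and $\Ext^i$ are
$\hom$ and $\ext^i$.
\item (Semi)stable means Gieseker (semi)stable. $\cM_H(v)$ is the stack of
semistable sheaves with Mukai vector $v$, and $M_H(v)$ is the moduli scheme of
the stable ones. For $y\in X'$ we put $\cE_y=\cE|_{X\times\{y\}}$.
\item We define twisted coordinates by
$v(M)=e^\beta(\rk M,\delta(M)H,\alpha(M))$. Thus
$(r,dH,a)=e^\beta(r,\delta H,\alpha)$, where
\[
\delta=d-\tfrac qpr\in\tfrac1p\ZZ,\qquad
\alpha=a-2n\tfrac qpd+n\tfrac{q^2}{p^2}r=-\langle e^\beta,(r,dH,a)\rangle .
\]
For $v_i=e^\beta(r_i,\delta_iH,\alpha_i)$ the Mukai pairing is
$\langle v_1,v_2\rangle=2n\delta_1\delta_2-r_1\alpha_2-r_2\alpha_1$.
It is an even integral form on Mukai vectors.
\end{enumerate}

\section{Tilting and Fourier--Mukai transforms}\label{sect:tilt}

\subsection{Standard facts}

Besides the basic theory of semistable sheaves \cite{HL}, we use the following.

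\begin{enumerate}
\item[(F1)] If $M,N$ lie in the heart of a bounded $t$-structure on
$\mathbf D(X)$, then Serre duality and Riemann--Roch give $\Ext^i(M,N)=0$ for
$i\ne0,1,2$ and
\[
\langle v(M),v(N)\rangle=\ext^1(M,N)-\hom(M,N)-\hom(N,M).
\]
In particular $\langle v(M)^2\rangle\ge-2$ if $M$ is simple.

\item[(F2)] $M_H(v)$ is smooth of dimension $\langle v^2\rangle+2$, with
tangent space $\Ext^1(E,E)$ at $E$ \cite{Mu1}. Every component of $\cM_H(v)$
has dimension at least $\langle v^2\rangle+1$, because obstructions lie in the
trace-free part of $\Ext^2(E,E)$ (see \cite[\S4.5]{HL}, \cite[\S3]{KLS}).

\item[(F3)] $\Phi$ is an equivalence with $\Phi(\cE_y^\vee)=\CC_y[-2]$
\cite{Mu2,Br1}. There is $\beta'\in\QQ H'$ such that
\[
v(\Phi(M))=e^{-\beta'}\bigl(r_0\alpha(M),\,-\delta(M)H',\,\rk M/r_0\bigr)
\]
for all $M\in\mathbf D(X)$ (see \cite[\S2]{Y1}).

\item[(F4)] Let $\mathcal B$ be the heart of a bounded $t$-structure on
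$\mathbf D(X')$ whose objects have cohomology only in degrees $0$ and $1$. Then
there is a torsion pair $(\cT',\cF')$ in $\Coh(X')$ such that $\mathcal B$
consists of all $N$ with $\cH^0(N)\in\cF'$, $\cH^1(N)\in\cT'$ and no other
cohomology \cite[Lem.~1.1.2]{P}. This is a formal property of $t$-structures.
\end{enumerate}

\subsection{The fibres of the universal family}

\begin{lem}\label{lem:kernel}
Let $x\in X$, and let $F$ be a $\mu$-stable vector bundle with $\delta(F)\le0$.
For all but finitely many $y\in X'$, the sheaf $\cE_y$ is locally free at $x$
and $\Hom(F^\vee,\cE_y)=0$.
\end{lem}

\begin{proof}
If every $\cE_y$ is a $\mu$-stable bundle, then a nonzero map $F^\vee\to\cE_y$
is an isomorphism, and we are done. Otherwise take a fibre that is not a
$\mu$-stable bundle, and let $S$ be the reflexive hull of a $\mu$-stable
quotient of it with the same slope. Write $v(S)=e^{-\beta}(s,0,b)$. Gieseker
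stability of the fibre gives $b>0$. Since $\langle v(S)^2\rangle=-2sb$ is an
even integer $\ge-2$, we get $b=1/s$. Hence $s^2e^{-\beta}=s\,v(S)-(0,0,1)$ is
integral, and so $r_0\le s^2$.

Now let $y$ be arbitrary. Stability gives $\Hom(S,\cE_y)=0$, so
$\hom(\cE_y,S)\ge\chi(\cE_y,S)=r_0/s$. As $S$ is $\mu$-stable of the same slope
as $\cE_y$, any $r_0/s$ independent maps define a generically surjective map
$\cE_y\to S^{\oplus r_0/s}$. Comparing Mukai vectors, we see that it is
injective with cokernel of length $r_0/s^2\le1$. Thus $r_0=s^2$, and there is
an exact sequence
\[
0\to\cE_y\to S^{\oplus s}\to\CC_{x(y)}\to0 .
\]
Because $\Hom(S,\cE_y)=0$, the components of the surjection form a basis of
$\Hom(S,\CC_{x(y)})$. So $x(y)$ determines $y$, which proves the first claim.
A nonzero map $F^\vee\to\cE_y\subset S^{\oplus s}$ would force $F^\vee\cong S$,
contradicting $\Hom(S,\cE_y)=0$.
\end{proof}

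\subsection{The tilted category and its transform}

Let $\cT\subset\Coh(X)$ be the extension closure of the torsion sheaves and the
$\mu$-stable sheaves with $\delta>0$. Let $\cF$ be the extension closure of the
torsion-free $\mu$-stable sheaves with $\delta\le0$. This is a torsion pair.
Its tilt $\cA$ consists of the complexes $M$ with $\cH^{-1}(M)\in\cF$,
$\cH^0(M)\in\cT$ and no other cohomology. It is the heart of a bounded
$t$-structure \cite{HRS}, and $\delta(M)\ge0$ for all $M\in\cA$.

For $N\in\mathbf D(X')$ define $\delta'(N)$ by
$c_1(N)+(\rk N)\beta'=\delta'(N)H'$. By (F3), $\delta'(\Phi(M))=-\delta(M)$.

\begin{lem}\label{lem:tilt}
\begin{enumerate}
\item If $E\in\cT$ has no nonzero $0$-dimensional subsheaf, then $\Phi(E)$ is
locally a complex of vector bundles $V^0\to V^1$.
\item There is a torsion pair $(\cT',\cF')$ in $\Coh(X')$ such that $\Phi(\cA)$
consists of all $N$ with $\cH^0(N)\in\cF'$, $\cH^1(N)\in\cT'$ and no other
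cohomology.
\item $\cT'$ contains all torsion sheaves, and $\cF'$ contains all torsion-free
$\mu$-semistable sheaves with $\delta'<0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $P_y=\cE_y^\vee[1]$. The sheaf $\cH^{-1}(P_y)$ is $\mu$-semistable with
$\delta=0$, and $\cH^0(P_y)$ is supported on the finite set where $\cE_y$ is
not locally free. So $P_y\in\cA$. For $M\in\cA$, base change gives
\[
H^i(\Phi(M)\otimes^{\mathbf L}\CC_y)=\Ext^{i+1}(P_y,M),
\]
which vanishes for $|i|>1$ by (F1). Hence $\Phi(M)$ is locally a complex of
vector bundles $V^{-1}\to V^0\to V^1$.

For a sheaf $E\in\cT$ we have $\Hom(P_y,E)=\Hom(\cH^0(P_y),E)$. Under the
assumption of (1) this vanishes for all $y$, which proves (1). In general only
finitely many points support a $0$-dimensional subsheaf of $E$, so it vanishes
for almost all $y$ by Lemma \ref{lem:kernel}. By the same lemma,
$\Hom(P_y,F[1])=\Hom(F^\vee,\cE_y)$ vanishes for almost all $y$ if $F\in\cF$ is
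a $\mu$-stable bundle. Every $M\in\cA$ is an iterated extension of objects of
these two kinds, in view of the triangles $F^{**}/F\to F[1]\to F^{**}[1]$ given
by reflexive hulls. So $\Hom(P_y,M)=0$ for almost all $y$. Therefore
$V^{-1}\to V^0$ is injective, and (F4) gives (2).

Since $\delta\ge0$ on $\cA$, we have $\delta'\le0$ on $\cF'$ and $\delta'\ge0$
on $\cT'$. Moreover $\CC_y\in\cT'$, because $\Phi(P_y)=\CC_y[-1]$. A torsion
sheaf in $\cF'$ is therefore $0$-dimensional, and hence zero. So a torsion
sheaf has no nonzero quotient in $\cF'$, and a $\mu$-semistable sheaf with
$\delta'<0$ has no nonzero subsheaf in $\cT'$. This proves (3).
\end{proof}

\section{Minimal subobjects and stability}\label{sect:proof}

Fix $v=(r,dH,a)=e^\beta(r,\delta H,\alpha)$ satisfying \eqref{eq:hyp}, so that
$r\ge0$, $\delta>0$ and $\alpha\ge0$.

\subsection{A criterion for stability of the transform}

For a Mukai vector $v_1=(r_1,d_1H,a_1)=e^\beta(r_1,\delta_1H,\alpha_1)$ put
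\begin{align*}
m(v_1)&:=r_1\delta-r\delta_1=r_1d-rd_1\in\ZZ,\\
k(v_1)&:=\alpha_1\delta-\alpha\delta_1
=(a_1d-ad_1)-\tfrac qp(a_1r-ar_1)-n\tfrac{q^2}{p^2}m(v_1)\in\tfrac1{p^2}\ZZ,
\end{align*}
and let $\theta=(m,-k)$, with values in $\QQ^2$ ordered lexicographically. We
apply these functions to objects through their Mukai vectors. They are additive
and vanish on $v$.

Let $E$ be a pure sheaf with $v(E)=v$. A nonzero subsheaf $I$ has smaller
reduced Hilbert polynomial than $E$ exactly when $\theta(I)>0$. Indeed, $m$
compares the slopes, and when $m(I)=0$ (which is automatic if $r=0$), $k$
compares the constant terms. The same holds on $X'$ for the function $\theta'$
defined by $\beta'$ and $v'=e^{\beta'}(r_0\alpha,\delta H',r/r_0)$. By (F3),
\begin{equation}\label{eq:theta'}
\theta'(\Phi(M)^\vee)=\bigl(r_0k(M),\,-m(M)/r_0\bigr).
\end{equation}

A stable sheaf $E$ with $v(E)=v$ lies in $\cT\subset\cA$. From now on,
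\emph{subobjects} of $E$ and their quotients are taken in $\cA$.

\begin{lem}\label{lem:positive}
Let $E\in M_H(v)$. Every subobject $A\subset E$ is a sheaf in $\cT$, and
$\theta(A)>0$ if $A\ne0,E$.
\end{lem}

\begin{proof}
The cohomology sequence shows that $\cH^{-1}(A)=0$ and that the map of sheaves
$A\to E$ has kernel $K=\cH^{-1}(E/A)\in\cF$. If $K=0$, the claim is the
stability of $E$. If $K\ne0$, then $m(K)\ge\delta\rk K>0$, while the image of
$A\to E$ has $\theta\ge0$.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $E\in M_H(v)$. If $k(A)\le0$ for every subobject $A\subset E$, then
$\Phi(E)^\vee$ is a stable sheaf.
\end{prop}

\begin{proof}
Put $N=\Phi(E)$ and $G=N^\vee$. By Lemma \ref{lem:tilt}\,(2), we have
$\cH^1(N)[-1]=\Phi(Q)$ for a quotient $Q$ of $E$. The hypothesis gives
\[
0\le k(Q)=-\frac{\delta}{r_0}\rk\cH^1(N)-\alpha\,\delta'(\cH^1(N)),
\]
and both summands on the right are $\le0$. Hence $\cH^1(N)$ is torsion, and it
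has finite support if $\alpha>0$. In Lemma \ref{lem:tilt}\,(1), the dual map
$(V^1)^\vee\to(V^0)^\vee$ is therefore injective. So $G$ is a sheaf of
projective dimension at most one, and it has no $0$-dimensional subsheaf. If
$\alpha>0$ it is locally free outside a finite set, and if $\alpha=0$ it has
rank zero. In both cases $G$ is pure.

Suppose that $G$ is not stable. The first step of its Harder--Narasimhan or
Jordan--H\"older filtration gives an exact sequence
$0\to G_2\to G\to G_1\to0$ of nonzero pure sheaves of the same dimension, with
$G_2$ semistable and $\theta'(G_2)\le0$. We claim that the dual triangle
\[
G_1^\vee\to N\to G_2^\vee
\]
lies in $\Phi(\cA)$. By purity, $G_i^\vee$ has cohomology only in degrees $0$
and $1$. The sheaves $\cH^1(G_i^\vee)$ are torsion, so they lie in $\cT'$. The
sheaf $\cH^0(G_1^\vee)$ lies in $\cF'$ because it is a subsheaf of $\cH^0(N)$.
Finally $\cH^0(G_2^\vee)$ is zero if $\alpha=0$. If $\alpha>0$, it is
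$\mu$-semistable with $\delta'/\rk\le\delta'(N)/\rk N<0$, so it lies in $\cF'$.
This proves the claim.

The triangle is thus the transform of an exact sequence $0\to A\to E\to B\to0$
in $\cA$ with $A,B\ne0$. By \eqref{eq:theta'},
\[
\theta'(G_2)=\bigl(-r_0k(A),\,m(A)/r_0\bigr).
\]
Either $k(A)<0$, or $k(A)=0$ and then $m(A)>0$ by Lemma \ref{lem:positive}.
So $\theta'(G_2)>0$, a contradiction.
\end{proof}

\subsection{Minimal subobjects}

\begin{lem}\label{lem:key}
If $E\in M_H(v)$ has a subobject with $k>0$, then it has a subobject $A$ with
$k(A)>0$ such that $A$ and $B=E/A$ are both simple.
\end{lem}

\begin{proof}
On subobjects $A\subset E$, the function $m$ takes non-negative integer values.
The function $k$ takes values in $p^{-2}\ZZ$ and is bounded above: since
$\cH^0(\Phi(A))\subset\cH^0(\Phi(E))$, we have
\[
k(A)\le\delta\cdot\alpha(A)=\frac\delta{r_0}\rk\Phi(A)
\le\frac\delta{r_0}\rk\cH^0(\Phi(E)).
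\]
So among the subobjects with $k>0$ we can choose $A$ with $\theta(A)$ minimal.
Clearly $A\ne0,E$. There are no subobjects $A',A''\ne0,E$ with
\begin{equation}\label{eq:split}
\theta(A')+\theta(A'')=\theta(A).
\end{equation}
Indeed, one of them would have $k>0$, and by Lemma \ref{lem:positive} both
would have $\theta<\theta(A)$.

Every nonzero finite-dimensional $\CC$-algebra other than $\CC$ has zero
divisors. So if $A$ is not simple, it has a nonzero endomorphism $\varphi$ with
nonzero kernel, and $A'=\ker\varphi$, $A''=\im\varphi$ satisfy
\eqref{eq:split}. If $B$ is not simple, it has a nonzero endomorphism $\psi$
with nonzero cokernel. Let $A'$ and $A''$ be the kernels of the surjections
$E\to B\to\im\psi$ and $E\to B\to\coker\psi$. They contain $A$, they differ
from $E$, and $v(A')+v(A'')=2v-v(B)=v+v(A)$. So again \eqref{eq:split} holds.
\end{proof}

\begin{lem}\label{lem:num}
For $A$ and $B$ as in Lemma \ref{lem:key}, we have
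$\langle v(A),v(B)\rangle\ge2$. The inequality is strict if $r>0$.
\end{lem}

\begin{proof}
Write $v_1=v(A)$, $v_2=v(B)$ and $v_i=e^\beta(r_i,\delta_iH,\alpha_i)$. Then
$\delta_i\ge0$ and $\langle v_i^2\rangle\ge-2$. By Lemma \ref{lem:positive} and
the choice of $A$,
\[
m:=m(A)=r_1\delta_2-r_2\delta_1\ge1,\qquad
k:=k(A)=\alpha_1\delta_2-\alpha_2\delta_1\ge p^{-2}.
\]
From $r_1\delta=m+r\delta_1$ and $\alpha_1\delta=k+\alpha\delta_1$ we get
$r_1,\alpha_1>0$. As $A\in\cT$ has positive rank, $\delta_1>0$, so
$p\delta_1\ge1$. Expanding both sides verifies the identities
\begin{align}
\delta_1\langle v_1,v_2\rangle
&=\delta_2\langle v_1^2\rangle+kr_1+m\alpha_1,\label{eq:lin}\\
\langle v_1,v_2\rangle^2
&=\langle v_1^2\rangle\langle v_2^2\rangle
+(r_1\alpha_2-r_2\alpha_1)^2+4nmk.\label{eq:quad}
\end{align}

(1) Suppose that $\langle v_1^2\rangle=-2$, that is,
$r_1\alpha_1=n\delta_1^2+1$. Then \eqref{eq:lin} gives
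\[
r_1\delta_1\bigl(\langle v_1,v_2\rangle-2\bigr)
=kr_1^2+mr_1\alpha_1-2r_1\delta
=kr_1^2+m(n\delta_1^2-1)-2r\delta_1 .
\]
This is positive, because
$n\delta_1^2\ge(p\delta_1)^2+2r\delta_1(p\delta_1)\ge1+2r\delta_1$.

(2) Suppose that $\langle v_1^2\rangle\ge0$ and $\langle v_2^2\rangle=-2$, so
that $r_2\alpha_2=n\delta_2^2+1>0$. If $r_2$ and $\alpha_2$ were positive,
multiplying $r_2\delta_1<r_1\delta_2$ by $\alpha_2\delta_1<\alpha_1\delta_2$
would give
$\delta_1^2(n\delta_2^2+1)<r_1\alpha_1\delta_2^2\le n\delta_1^2\delta_2^2$.
So both are negative, and
\[
\langle v_1,v_2\rangle-2=\langle v,v_2\rangle
=2n\delta\delta_2-r\alpha_2-r_2\alpha\ge r|\alpha_2|.
\]

(3) Suppose that both squares are non-negative. Then $\langle v_1,v_2\rangle>0$
by \eqref{eq:lin}, and $\langle v_1,v_2\rangle^2\ge4n/p^2\ge4+8r/p$ by
\eqref{eq:quad}.
\end{proof}

\begin{lem}\label{lem:codim}
Every irreducible closed subvariety $Y\subset M_H(v)$ contains a point $E$ with
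the following property. For each exact sequence
$0\to A\xrightarrow{f}E\xrightarrow{g}B\to0$ in $\cA$ with $A$ and $B$ simple,
\[
\codim Y\ge\langle v(A),v(B)\rangle-1 .
\]
\end{lem}

\begin{proof}
Consider all maps $f\colon A\to E$ of coherent sheaves with $E\in Y$. Using
Quot schemes and relative Hom schemes, we can parametrize them by countably
many varieties $W_j$, each carrying a map between flat families of sheaves. By
generic smoothness we may stratify the $W_j$ so that each morphism $W_j\to Y$
is either smooth or not dominant. Since $\CC$ is uncountable, there is a point
$E\in Y$ outside the images of all the non-dominant ones.

Take a sequence as in the statement; $A$ is a sheaf by Lemma
\ref{lem:positive}. By the choice of $E$, every
$\xi\in T_EY\subset\Ext^1(E,E)$ lifts to a first-order deformation of
$f\colon A\to E$. Thus $\xi\circ f=f[1]\circ\eta$ for some
$\eta\in\Ext^1(A,A)$. Since $g\circ f=0$, the space $T_EY$ lies in the kernel
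of
\[
\rho\colon\Ext^1(E,E)\to\Ext^1(A,B),\qquad\xi\mapsto g[1]\circ\xi\circ f .
\]
Hence $\codim Y\ge\rk\rho$. The Serre dual of $\rho$ is the composition
\[
\Ext^1(B,A)\xrightarrow{f_*}\Ext^1(B,E)\xrightarrow{g^*}\Ext^1(E,E).
\]
The kernel of $f_*$ is a quotient of $\Hom(B,B)=\CC$. The kernel of $g^*$ is
$\Hom(A,E)/\CC f$, which embeds in $\Hom(A,B)$ because $\Hom(A,A)=\CC$. By (F1),
\[
\rk\rho\ge\ext^1(B,A)-1-\hom(A,B)\ge\langle v(A),v(B)\rangle-1 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $Z=Z(v)\subset\cM_H(v)$ be the locus where $\Phi(E)^\vee$ is not a
semistable sheaf. It is closed, because $\Phi(-)^\vee$ commutes with base
change and being a semistable sheaf is an open condition on a family of
complexes. Put $c=2$ if $r>0$ and $c=1$ if $r=0$. By (F2), it suffices to show
that $Z$ is empty or
\begin{equation}\label{eq:goal}
\dim Z\le\langle v^2\rangle+1-c .
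\end{equation}

\emph{Stable sheaves.} Let $E\in Z$ be stable. Proposition \ref{prop:criterion}
and Lemmas \ref{lem:key} and \ref{lem:num} give an exact sequence
$0\to A\to E\to B\to0$ with $A,B$ simple and
$\langle v(A),v(B)\rangle\ge c+1$. Apply Lemma \ref{lem:codim} to each
irreducible component of the locus of these $E$ in $M_H(v)$. Each has
codimension at least $c$, so the stable part of $Z$ satisfies \eqref{eq:goal}.
This finishes the proof for primitive $v$.

Note also that a stable $E\in Z$ can exist only if $\langle v^2\rangle>0$. For
$r=0$ we have $\langle v^2\rangle=2n\delta^2$, and for $r>0$ the decomposition
$v=v(A)+v(B)$ gives $\langle v^2\rangle\ge-2-2+6$.

\emph{Semistable sheaves.} Let $E\in Z$ have a Jordan--H\"older filtration
$0=F_0\subset\dots\subset F_l=E$, with factors $E_i$ and $v_i=v(E_i)$. As
$\Pic(X)=\ZZ H$, all $v_i$ are positive integer multiples of one primitive
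vector. So they satisfy \eqref{eq:hyp}, with the same $c$. If every
$\Phi(E_i)^\vee$ were a semistable sheaf, then their iterated extension
$\Phi(E)^\vee$ would be one too. Hence $E_i\in Z(v_i)$ for some $i$. In
particular $\langle v^2\rangle>0$, and so $\langle v_i,v_j\rangle\ge2$ for all
$i,j$.

There are finitely many possible sequences $(v_1,\dots,v_l)$; fix one. By the
stable case, the tuples $(E_1,\dots,E_l)$ with some $E_i\in Z(v_i)$ form a
stack of dimension at most $\sum_i(\langle v_i^2\rangle+1)-c$. Given $F_{j-1}$
and $E_j$, the extensions $F_j$ form a stack of dimension
\begin{align*}
\ext^1(E_j,F_{j-1})-\hom(E_j,F_{j-1})
&=\langle v(F_{j-1}),v_j\rangle+\hom(F_{j-1},E_j)\\
&\le\sum_{i=1}^{j-1}\bigl(\langle v_i,v_j\rangle+1\bigr).
\end{align*}
So the filtered sheaves in question form a stack of dimension at most
\[
\sum_i\bigl(\langle v_i^2\rangle+1\bigr)-c
+\sum_{i<j}\bigl(\langle v_i,v_j\rangle+1\bigr)
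\le\langle v^2\rangle+l-\binom l2-c\le\langle v^2\rangle+1-c .
\]
Forgetting the filtration is a representable morphism, so its image in
$\cM_H(v)$ satisfies the same bound. This proves \eqref{eq:goal}. \qed

\section{Examples}\label{sect:ex}

Take $(p,q)=(1,0)$, so that $X'=X$ and $\cE$ is the ideal sheaf of the
diagonal. There is a triangle
$\Phi(E)\to\mathbf R\Gamma(X,E)\otimes\cO_X\to E$. If $H^1(X,E)\ne0$, then
$\cH^1(\Phi(E))$ has positive rank, so $\Phi(E)^\vee$ is not a sheaf and
$E\in Z$.

\begin{ex}
Let $v=(0,H,0)$. Then $Z$ contains the divisor of effective line bundles of
degree $n$ on the smooth curves in $|H|$, which have genus $n+1$. So the last
assertion of Theorem \ref{thm:main} can fail for $r=0$.
\end{ex}

\begin{ex}
Let $n\ge3$ and $v=(1,H,0)$, so that $E=I_W(H)$ with $W$ of length $n+1$. We
have $H^1(X,E)\ne0$ exactly when the restriction map
$\CC^{n+2}=H^0(\cO_X(H))\to H^0(\cO_W(H))$ is not surjective. This happens when
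$W$ lies in the base locus of a pencil in $|H|$. The degeneracy locus is
therefore nonempty, and so it has codimension at most $2$. Hence $Z$ has
codimension exactly $2$.
\end{ex}

\end{document}
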